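# The Gauss–Givental formula for the BC Toda chain via the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belousov, Derkachov and Khoroshkin proved that a recursive integral of Gauss–Givental type is a joint eigenfunction of the commuting Hamiltonians of the quantum BC Toda chain. We give a short, self-contained proof. Only the quadratic Hamiltonian is ever applied to the kernel. The higher eigenvalue equations all follow from the maximum principle for spectral parameters deep in the Weyl chamber, and then in general by analytic continuation.

## 1. Introduction

### The theorem

Fix $\beta>0$ and $\alpha\in\mathbb R$, and put $g=\frac12+\frac\alpha\beta$. For $x\in\mathbb R^n$ write $\partial_j=\partial/\partial x_j$ and
$$q_1=e^{-x_1},\qquad q_j=e^{x_{j-1}-x_j}\quad(2\le j\le n).$$
The BC Toda Hamiltonian is
$$H_n=-\Delta+V_n,\qquad V_n=2\alpha q_1+\beta^2q_1^2+2(q_2+\dots+q_n)\ \ge\ -\alpha^2/\beta^2. \tag{1}$$
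We set $H_0=0$. To define Sklyanin's higher Hamiltonians [S], let $v=u-\frac i2$ and
$$L_j=\begin{pmatrix}u+i\partial_j&e^{-x_j}\\-e^{x_j}&0\end{pmatrix},\quad 
K=\begin{pmatrix}-\alpha&v\\-\beta^2v&-\alpha\end{pmatrix},\quad
\tilde L_j=\begin{pmatrix}0&-e^{-x_j}\\e^{x_j}&-u+i\partial_j\end{pmatrix}.$$
Let $\mathbb B_n(u)$ be the $(1,2)$ entry of $\mathbb T=L_n\cdots L_1K\tilde L_1\cdots\tilde L_n$. The Hamiltonians $\mathbb H_1=-H_n,\mathbb H_2,\dots,\mathbb H_n$ are the coefficients in
$$\mathbb B_n(u)=(-1)^n\,v\,\Big(u^{2n}+\sum_{s=1}^n u^{2n-2s}\,\mathbb H_s\Big).$$

For $x,z\in\mathbb R^n$ and $y\in\mathbb R^{n-1}$ put
$$a_j=e^{z_j-x_j},\quad b_j=e^{z_j-y_j},\quad c_j=e^{x_{j-1}-z_j},\quad d_j=e^{y_{j-1}-z_j},\quad F=\sum_{j=1}^n(a_j+b_j+c_j+d_j),$$
with the convention $b_n=c_1=d_1=c_{n+1}=0$. Let
$$w_\kappa(\tau)=(1+\tau)^{\kappa-g}(1-\tau)^{\kappa+g-1}\quad(0\le\tau<1),\qquad w_\kappa(\tau)=0\quad(\tau\ge1),$$
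$$G_\kappa(x,y,z)=w_\kappa(\beta e^{-z_1})\exp\Big(\kappa\Big(2\sum z_j-\sum x_j-\sum y_j\Big)-F\Big).$$
For $\nu$ in the domain $\Omega=\{\nu\in\mathbb C^n:\operatorname{Re}\nu_j>-g\text{ for all }j\}$ define
$$\psi_0=1,\qquad \psi_n(x)=\int_{\mathbb R^{n-1}\times\mathbb R^n}G_{\nu_n}(x,y,z)\,\psi_{n-1}(y)\,dy\,dz. \tag{2}$$
The Gauss–Givental integral of [BDK1] is
$$\Psi_\lambda=\prod_{k=1}^n\frac{(2\beta)^{-\nu_k}}{\Gamma(g+\nu_k)}\cdot\psi_n,\qquad \nu=-i\lambda.$$

**Theorem 1** ([BDK1, Theorem 1]). *Let $\operatorname{Im}\lambda_j>-g$ for all $j$. Then the integrals (2) converge absolutely, $\Psi_\lambda$ is smooth, and*
$$\mathbb B_n(u)\Psi_\lambda=\Big(u-\frac i2\Big)\prod_{j=1}^n(\lambda_j^2-u^2)\,\Psi_\lambda .$$
*Equivalently,*
$$\mathbb H_s\Psi_\lambda=(-1)^s\sum_{j_1<\dots<j_s}\lambda_{j_1}^2\cdots\lambda_{j_s}^2\;\Psi_\lambda\qquad(1\le s\le n).$$

The standing assumption of [BDK1] is $g>0$. In that case the theorem covers all real $\lambda$, including coinciding and zero values.

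### Earlier work

The formula for $GL_n$ is due to Givental [G]. Gerasimov, Lebedev and Oblezin obtained analogues for the classical groups by representation theory [GLO1]. In [GLO2] they conjectured the BC formula and checked intertwining relations for the quadratic Hamiltonian, leaving the higher Hamiltonians open. Kuznetsov and Sklyanin [KS] constructed the corresponding classical Bäcklund transformation.

I know of two routes to Theorem 1.

- The proof in [BDK1, §§2, 3, 7.1–7.4] solves an operator reflection equation with auxiliary DST Lax matrices. It combines the resulting reflection operator with two families of integral $\mathcal R$-operators into a monodromy operator. It then derives a reflection equation for that operator, extracts an intertwining relation for $\mathbb B_n(u)$, and justifies these steps on a suitable function space.
- The sequel [BDK2] checks the eigenvalue equations for a Mellin–Barnes integral. Its identification with (2) uses a scalar product computation and the inversion theorem for the $GL_n$ Whittaker transform.

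Those papers also prove results, for instance on Baxter operators, that are not considered here.

### What is new

The new contribution is the proof. It shows that the higher Hamiltonians need no intertwining relation at all. Let $\mathcal D$ be the algebra of finite sums
$$D=\sum_{m\in\mathbb Z_{\ge0}^n}q^m\,p_m(\partial),$$
where the $p_m$ are polynomials. Call $p_0$ the *free part* of $D$. We prove the following.

**Theorem 2.** *If $D\in\mathcal D$ commutes with $H_n$, then $D\psi_n=p_0(\nu)\psi_n$ for all $\nu\in\Omega$.*

For real $\nu$ deep in the Weyl chamber, the operator $D-p_0(\nu)$ cancels the leading exponential $e^{\nu\cdot x}$ of $\psi_n$. What remains solves the same Schrödinger equation, but grows too slowly to be nonzero.

Sections 2–5 prove Theorem 2 using only calculus and the identity theorem. Section 6 checks that it applies to $\mathbb B_n(u)$. There is no Yang–Baxter equation, reflection equation or auxiliary integral operator, and no result from the cited papers is used in the proof.

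The method has precedents. Diagonalising commuting operators through a uniquely characterised eigenfunction of the Laplacian goes back to Harish-Chandra's series; see [H, Ch. IV, §5], and [DE] for the series in this model. For sums of exponentials with nonnegative coefficients, Baudoin and O'Connell [BO, §2] characterised an eigenfunction by its growth, using the Feynman–Kac formula. This characterisation is compared with Givental's $GL_n$ integral in [O]. Our Lemma 2 is a form of the quadratic computation in [GLO2], and Lemma 4 is a standard argument of Phragmén–Lindelöf type. The derivative estimate in Lemma 3 is what lets these ideas give the whole theorem, including the case $\alpha<0$.

Throughout, $|\cdot|$ is the Euclidean norm on vectors, and $C$ denotes constants that may change from line to line.

## 2. Convergence

**Lemma 1.** *For $\nu\in\Omega$, the integral (2) converges absolutely and may be differentiated in $x$ under the integral sign. Each derivative $\partial^k\psi_n(x)$ is holomorphic in $\nu$ and bounded by $Ce^{C|x|}$, locally uniformly in $\nu$.*

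*Proof.* We integrate only over $z_1>\ln\beta$. In the sequence
$$z_1,\ y_1,\ z_2,\ \dots,\ y_{n-1},\ z_n,\ x_n,$$
the exponential of any term minus the next is a summand of $F$. Hence every integration variable $\xi$ satisfies
$$\beta(1+F)^{-2n}\le e^{\xi}\le e^{x_n}(1+F)^{2n}. \tag{3}$$
Since $e^{-F}$ decays faster than any power of $1+F$, for every $M$ there is a $C$ with
$$e^{-F}\le C\,e^{C|x|-M(|y|+|z|)}. \tag{4}$$

By induction on $n$, each $x$-derivative of the integrand is $w_{\nu_n}(\beta e^{-z_1})\,e^{-F}$ times a function of at most exponential growth in $(x,y,z)$. The factor $w_{\nu_n}$ is bounded away from $z_1=\ln\beta$. Near that point it is $O\big((z_1-\ln\beta)^{\operatorname{Re}\nu_n+g-1}\big)$, which is integrable. All these bounds are locally uniform in $\nu$, so the lemma follows from (4) and dominated convergence. ∎

## 3. The quadratic Hamiltonian

**Lemma 2.** *For $\nu\in\Omega$ we have $H_n\psi_n=-(\nu_1^2+\dots+\nu_n^2)\psi_n$.*

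*Proof.* Write $\kappa=\nu_n$, $G=G_\kappa$, $\tau=\beta e^{-z_1}$, $X_j=a_j-c_j$ and $Y_j=b_j-d_j$. On $z_1>\ln\beta$,
$$\frac{\partial_{x_j}^2G}{G}=(a_j-c_{j+1}-\kappa)^2-a_j-c_{j+1},\qquad 
V_n(x)=(2g-1)\tau X_1+\tau^2X_1^2+2\sum_j a_jc_j .$$
Since $a_jc_{j+1}=e^{z_j-z_{j+1}}$ for $j<n$, and $a_j+c_j=\partial_{z_j}X_j$, this gives
$$-\frac{H_n^xG}{G}=n\kappa^2-2\sum_{j<n}e^{z_j-z_{j+1}}+\sum_{j=1}^n\big(X_j^2-2\kappa X_j-\partial_{z_j}X_j\big)-(2g-1)\tau X_1-\tau^2X_1^2 .$$
The same formula holds for $-H_{n-1}^yG/G$, with $Y$ in place of $X$ and $(n-1)\kappa^2$ in place of $n\kappa^2$. Subtracting, and putting $Z_j=X_j-Y_j$, we get
$$\frac{(H_n^x-H_{n-1}^y+\kappa^2)G}{G}
=Z_1\big[1+2\kappa+(2g-1)\tau-(1-\tau^2)(X_1+Y_1)\big]+\sum_{j=2}^n\big[\partial_{z_j}Z_j+Z_j(2\kappa-X_j-Y_j)\big].$$
Here we used $\partial_{z_1}Z_1=Z_1$. On the other hand,
$$\frac{\partial_{z_j}G}{G}=2\kappa-X_j-Y_j+\delta_{j1}\frac{(2g-1)\tau+(2\kappa-1)\tau^2}{1-\tau^2},\qquad \partial_{z_1}(1-\tau^2)=2\tau^2 .$$
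Therefore
$$(H_n^x-H_{n-1}^y+\kappa^2)\,G=\partial_{z_1}\big((1-\tau^2)Z_1G\big)+\sum_{j=2}^n\partial_{z_j}(Z_jG). \tag{5}$$

Multiply (5) by $\psi_{n-1}(y)$ and integrate. By (4) and Lemma 1, every term is integrable and there are no boundary terms at infinity. There is none at $z_1=\ln\beta$ either, because $(1-\tau^2)w_\kappa(\tau)\to0$ as $\tau\to1$. So the right side contributes zero. Integrating by parts in $y$ gives
$$(H_n+\kappa^2)\psi_n=\int G\cdot H_{n-1}\psi_{n-1}\,dy\,dz,$$
and the lemma follows by induction. ∎

## 4. The leading exponential

Call $\nu$ *$R$-deep* if it is real, $\nu_1>R$, and $\nu_j-\nu_{j-1}>R$ for $2\le j\le n$.

Fix an integer $N\ge1$ and put $Q=q_1+\dots+q_n$. Call $f\in C^N(\mathbb R^n)$ *flat* if it is bounded and its derivatives of orders $1,\dots,N$ are bounded by $C\min(1,Q)$ on $\mathbb R^n$.

**Lemma 3.** *If $R\ge\max(4,\,N+1-g)$ and $\nu$ is $R$-deep, then $f_n=e^{-\nu\cdot x}\psi_n$ is flat.*

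*Proof.* We use induction, starting from $f_0=1$. Take $a_1,\dots,a_n,b_1,\dots,b_{n-1}\in(0,\infty)$ as integration variables in (2), so that
$$z_j=x_j+\ln a_j,\qquad y_j=x_j+\ln(a_j/b_j).$$
This gives
$$f_n(x)=\int w_{\nu_n}(\beta e^{-z_1})\,\prod_{j=2}^n\Big(e^{-e^{x_{j-1}-z_j}}\,e^{-e^{y_{j-1}-z_j}}\Big)\,f_{n-1}(y)\;d\mu(a,b), \tag{6}$$
where $\mu$ is a product of gamma measures that does not depend on $x$:
$$d\mu=\prod_{j\le n}a_j^{\nu_n+\nu_j-1}e^{-a_j}\,da_j\ \prod_{j<n}b_j^{\nu_n-\nu_j-1}e^{-b_j}\,db_j .$$

The following functions of $x$ are flat:

- $w_{\nu_n}(\beta q_1)$, because $w_{\nu_n}$ has compact support and is $C^N$ on $[0,\infty)$ when $\nu_n+g-1>N$;
- $e^{-q_j}$, because each derivative of positive order is $q_je^{-q_j}$ times a polynomial in $q_j$;
- $f_{n-1}(x_1,\dots,x_{n-1})$, by induction.

Let $\rho\ge1$ be the largest of the integration variables $a_j,b_j$ and their reciprocals. For fixed $(a,b)$, every factor in (6) is one of these flat functions, with each coordinate shifted by at most $2\ln\rho$. Such a shift multiplies $Q$ by at most $\rho^4$.

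Thus the integrand is uniformly bounded. By the Leibniz rule, its $x$-derivatives of orders $1,\dots,N$ are bounded by $C\rho^4\min(1,Q)$, with $C$ independent of $a,b,x$. Finally $\int\rho^4\,d\mu<\infty$, since all the parameters $\nu_n\pm\nu_j$ occurring in $\mu$ exceed $4$. ∎

## 5. The maximum principle and the proof of Theorem 2

**Lemma 4.** *Let $r\ge0$, and let $W$ be a real function on $\mathbb R^n$ with $\inf W>r^2$. If $\varphi\in C^2(\mathbb R^n)$ satisfies $\Delta\varphi=W\varphi$ and $|\varphi(x)|\le Ce^{r|x|}$, then $\varphi=0$.*

*Proof.* Choose $\sigma>r$ with $\sigma^2<\inf W$, and put $U=\exp\big(\sigma\sqrt{A^2+|x|^2}\big)$. For large $A$,
$$\Delta U\le(\sigma^2+n\sigma/A)\,U<WU .$$
Suppose $\varphi\ne0$. Passing to $\pm\operatorname{Re}\varphi$ or $\pm\operatorname{Im}\varphi$, we may assume that $\varphi$ is real and positive somewhere. As $\varphi/U\to0$ at infinity, it attains a maximum $t>0$. At that point $\varphi-tU$ attains its maximum $0$, so there
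$$0\ge\Delta(\varphi-tU)>W\cdot(\varphi-tU)=0,$$
a contradiction. ∎

**Proof of Theorem 2.** Let $N\ge1$ be at least the order of $D$, and let $\nu$ be $R$-deep with $R$ as in Lemma 3. Put $\varphi=(D-p_0(\nu))\psi_n$. Since $D$ commutes with $H_n$, Lemma 2 and (1) give
$$\Delta\varphi=W\varphi,\qquad W=|\nu|^2+V_n\ge|\nu|^2-\alpha^2/\beta^2 .$$
Moreover,
$$e^{-\nu\cdot x}\varphi=\big(p_0(\nu+\partial)-p_0(\nu)\big)f_n+\sum_{m\ne0}q^m\,p_m(\nu+\partial)f_n .$$
The first term involves only derivatives of $f_n$ of positive order, so it is $O(Q)$ by Lemma 3. The functions $p_m(\nu+\partial)f_n$ are bounded. Hence, on all of $\mathbb R^n$,
$$|\varphi|\le C\sum_{m\in\mathcal M}e^{\nu\cdot x}q^m ,$$
where $\mathcal M$ is a finite set of *nonzero* multi-indices depending only on $D$.

Write $q^m=e^{-\gamma_m\cdot x}$. For $m\ne0$,
$$\gamma_m\cdot\nu=m_1\nu_1+\sum_{j\ge2}m_j(\nu_j-\nu_{j-1})>R .$$
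So $|\varphi|\le Ce^{r|x|}$, where
$$r^2=\max_{m\in\mathcal M}|\nu-\gamma_m|^2\le|\nu|^2-2R+\max_{m\in\mathcal M}|\gamma_m|^2 .$$
Take $R$ so large that $2R>\alpha^2/\beta^2+\max_{\mathcal M}|\gamma_m|^2$. Then $r^2<\inf W$, and Lemma 4 gives $\varphi=0$.

For fixed $x$, the function $\nu\mapsto\big((D-p_0(\nu))\psi_n\big)(x)$ is holomorphic on the convex domain $\Omega$, by Lemma 1. It vanishes on the $R$-deep vectors, which form a nonempty open subset of $\Omega\cap\mathbb R^n$. Hence it vanishes on $\Omega$. ∎

## 6. Proof of Theorem 1

We check that Theorem 2 applies to $D=\mathbb B_n(u)$. This does not involve the integral.

**The free part.** Putting $x_0=0$, we have
$$L_j=\operatorname{diag}(1,e^{x_j})\begin{pmatrix}u+i\partial_j&q_j\\-1&0\end{pmatrix}\operatorname{diag}(1,e^{-x_{j-1}}),$$
$$\tilde L_j=\operatorname{diag}(e^{-x_{j-1}},1)\begin{pmatrix}0&-q_j\\1&-u+i\partial_j\end{pmatrix}\operatorname{diag}(e^{x_j},1).$$
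In the product $\mathbb T$, adjacent diagonal factors cancel and those next to $K$ are the identity. The two outermost ones do not affect the $(1,2)$ entry. So $\mathbb B_n(u)\in\mathcal D$.

Taking the free part is an algebra homomorphism, because $p(\partial)q^m=q^mp(\partial-\gamma_m)$. We may therefore compute it by setting $q_j=0$ in each factor. The result is
$$K_{12}\prod_{j}(u+i\partial_j)(-u+i\partial_j)=\Big(u-\frac i2\Big)\prod_j(-\partial_j^2-u^2).$$
At $\partial=\nu=-i\lambda$ this is the eigenvalue in Theorem 1.

**Commutativity.** The relation $[H_n,\mathbb B_n(u)]=0$ is part of the integrability of the model [S]. For completeness, here is a direct check, the quantum form of the Lax pair in [KS, §2]. Put
$$t_j=e^{-x_j},\quad r_{j+1}=e^{x_j}\quad(1\le j\le n),\qquad t_{n+1}=0,\qquad r_1=\alpha+\beta^2e^{-x_1},$$
$$P_j=2i\begin{pmatrix}v&t_j\\-r_j&0\end{pmatrix},\qquad \tilde P_j=2i\begin{pmatrix}0&t_j\\-r_j&v\end{pmatrix}.$$
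We have $[H_n,\partial_j]=2(r_jt_j-r_{j+1}t_{j+1})$ and $[H_n,e^{\pm x_j}]=-e^{\pm x_j}(1\pm2\partial_j)$. Multiplying $2\times2$ matrices then gives
$$[H_n,L_j]=P_{j+1}L_j-L_jP_j,\qquad P_1K=K\tilde P_1,\qquad [H_n,\tilde L_j]=\tilde P_j\tilde L_j-\tilde L_j\tilde P_{j+1}.$$
These telescope to $[H_n,\mathbb T]=P_{n+1}\mathbb T-\mathbb T\tilde P_{n+1}$. Since $t_{n+1}=0$, the $(1,2)$ entry of the right side is $2iv\,\mathbb B_n(u)-2iv\,\mathbb B_n(u)=0$.

Theorem 1 now follows from Lemma 1 and Theorem 2. ∎

## Appendix. Decay and nonvanishing

The proof is complete without this appendix. We add two facts confirming that $\Psi_\lambda$ is a genuine wave function. The first is a variant of [BDK1, Proposition 1].

**(a) Decay.** *For $g>0$, $\lambda\in\mathbb R^n$ and $0<\varepsilon<1$,*
$$|\Psi_\lambda(x)|\le C(1+|x|)^C\exp\Big(-(1-\varepsilon)\Big(\beta q_1+2\sum_{j\ge2}\sqrt{q_j}\Big)\Big).$$

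*Proof.* Here $|G_{\nu_n}|=w_0(\beta e^{-z_1})\,e^{-(1-\varepsilon)F}e^{-\varepsilon F}$. The inequalities $a_1\ge\beta q_1$ and $a_j+c_j\ge2\sqrt{q_j}$ for $j\ge2$ bound the middle factor by the stated exponential. By (3), we have $1+|y|+|z|\le C(1+|x|)(1+F)$. Hence, for every $M$,
$$e^{-\varepsilon F}\le C(1+|x|)^M(1+|y|+|z|)^{-M}.$$
Now integrate in (2), using that $\psi_{n-1}$ is polynomially bounded by induction. ∎

**(b) Nonvanishing.** *For every $\nu\in\Omega$, the function $\psi_n$ is not identically zero.*

*Proof.* Unfold (2) into an $n^2$-fold integral. It converges absolutely, by Lemma 1 applied to $\operatorname{Re}\nu$. Let $\zeta_k$ be the variable $z_1-\ln\beta$ at level $k$, and let $\eta$ denote the remaining variables.

Take $x_j=-(2j-1)\ln T$. At every level, replace $y_j$ by $y_j-(2j-1)\ln T$ and $z_j$ by $z_j-(2j-2)\ln T$. Then $\psi_n(x)$ is a power of $T$ times
$$I(T)=\int_{\zeta>0}E(\zeta,\eta)\prod_k\zeta_k^{\nu_k+g-1}\,e^{-T\mathcal F(\zeta,\eta)}\,d\zeta\,d\eta .$$
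Here $\mathcal F$ is the sum of the functions $F$ over all levels, evaluated at $x=0$. The amplitude $E$ is continuous, exponentially bounded and nowhere zero on $\{\zeta\ge0\}$.

The function $\mathcal F$ is proper on $\{\zeta\ge0\}$, by (3) applied level by level. Its Hessian is positive definite, since the differences in its exponents link every variable to $x_n$. Also $\partial_{\zeta_k}\mathcal F>0$. So it has a unique minimum, at a point $(0,\eta^*)$ where $\nabla_\eta\mathcal F=0$.

Substitute $\zeta=s/T$ and $\eta=\eta^*+h/\sqrt T$. As $T\to\infty$,
$$T(\mathcal F-\min\mathcal F)\to\ell\cdot s+B(h),$$
where all $\ell_k>0$ and $B$ is a positive definite quadratic form. By convexity, for $T\ge1$ the left side is at least $\ell\cdot s+\delta(|h|-1)$ for some fixed $\delta>0$. By dominated convergence, $e^{T\min\mathcal F}I(T)$ times a suitable power of $T$ tends to
$$E(0,\eta^*)\prod_k\Gamma(\nu_k+g)\,\ell_k^{-\nu_k-g}\int e^{-B(h)}\,dh\ \ne\ 0 .$$
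So $\psi_n(x)\ne0$ for large $T$. ∎

## References

[BDK1] N. Belousov, S. Derkachov, S. Khoroshkin, *BC Toda chain I: reflection operator and eigenfunctions*, arXiv:2603.16380.

[BDK2] N. Belousov, S. Derkachov, S. Khoroshkin, *BC Toda chain II: symmetries. Dual picture*, arXiv:2603.16387.

[BO] F. Baudoin, N. O'Connell, *Exponential functionals of Brownian motion and class-one Whittaker functions*, Ann. Inst. H. Poincaré Probab. Statist. 47 (2011); arXiv:0809.2506.

[DE] J. F. van Diejen, E. Emsiz, *Bispectral dual difference equations for the quantum Toda chain with boundary perturbations*, Int. Math. Res. Not. 2019, no. 12, 3740–3767; arXiv:1903.01827.

[G] A. Givental, *Stationary phase integrals, quantum Toda lattices, flag manifolds and the mirror conjecture*, Amer. Math. Soc. Transl. Ser. 2, 180 (1997), 103–115.

[GLO1] A. Gerasimov, D. Lebedev, S. Oblezin, *New integral representations of Whittaker functions for classical Lie groups*, Russian Math. Surveys 67:1 (2012); arXiv:0705.2886.

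[GLO2] A. Gerasimov, D. Lebedev, S. Oblezin, *Quantum Toda chains intertwined*, St. Petersburg Math. J. 22 (2011), 411–435; arXiv:0907.0299.

[H] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

[KS] V. Kuznetsov, E. Sklyanin, *Bäcklund transformation for the BC-type Toda lattice*, SIGMA 3 (2007), 080; arXiv:0707.1950.

[O] N. O'Connell, *Whittaker functions and related stochastic processes*, arXiv:1201.4849.

[S] E. K. Sklyanin, *Boundary conditions for integrable quantum systems*, J. Phys. A 21 (1988), 2375–2389.
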